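\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Counting rules for non-Abelian R-symmetries in $\mathcal{N}=1$ supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every finite R-symmetry group, the existence of a supersymmetric vacuum in a generic Wess-Zumino model is decided by a finite list of counting rules.  Each rule consists of linear inequalities and parity conditions on the numbers of multiplets, and the list can be computed from the group.  The condition is both necessary and sufficient.  It holds for arbitrary representations, with all allowed couplings up to any fixed order, and rules of the same kind decide which subgroups can remain unbroken.  We give the rules in closed form for a family of models with massive matter, and for all renormalizable models with the two smallest non-Abelian R-symmetries, $Q_6$ and $A_4$.  Examples show that parity conditions cannot be avoided, and that adding fields with the charge of the superpotential can restore supersymmetry.
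\end{abstract}

\section{Introduction}

F-term breaking of supersymmetry (SUSY) in a generic Wess-Zumino model is tied to R-symmetry by the theorem of Nelson and Seiberg~\cite{NS}.  Later work has sought to turn this link into a test that only requires counting fields~\cite{Ray, Sun, KLS, AS, STY}.  Brister, Ran and Sun~\cite{BRS} extended this program to discrete non-Abelian R-symmetries~\cite{CRT}.  They found a necessary condition and a sufficient condition for a SUSY vacuum, but the two are far apart in general, because it is unclear which products of fields are available to solve the F-term equations.  In this paper we close the gap.  We prove that every finite R-symmetry group has a finite, computable list of linear counting rules, including parity conditions, that is necessary and sufficient for a SUSY vacuum.  A single list covers all field contents.

Section \ref{setup} fixes our notation and section \ref{prev} recalls what is known.  Section \ref{vacua} derives explicit necessary conditions and sufficient conditions, and then the exact counting rules, which are stated in Results \ref{main} and \ref{effective}.  Section \ref{groups} finds the rules in closed form for a family of models and for the groups of order 12, and shows by example why simpler rules do not suffice.

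\section{Set-up}\label{setup}

We consider chiral superfields with a polynomial superpotential $W$ of order at most $D$.  The order is arbitrary but fixed, and $D=3$ is the renormalizable case.  A SUSY vacuum is a solution of $dW=0$.  If there is none we say that SUSY is broken, without distinguishing stable vacua from runaways.

\subsection{Linear representations and notation}

The R-symmetry is a finite group $G$, and $W$ transforms in a non-trivial one-dimensional representation $\chi$, called $1_2$ in~\cite{BRS}:
\begin{equation}
W(g\phi)=\chi(g)W(\phi)~.
\end{equation}
Irreducible representations are written $\rho,\sigma$, and $d_\rho=\dim\rho$.  A \emph{content} is a vector $N=(N_\rho)$ of non-negative integers, giving the number of multiplets of each type.  The field space and its dimension are
\begin{equation}
V_N=\bigoplus_\rho \rho^{N_\rho}~,\qquad |N|=\sum_\rho N_\rho d_\rho~.
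\end{equation}
The allowed superpotentials form a vector space $L_N$.  The flavor group $\Gamma_N=\prod_\rho GL(N_\rho)$ commutes with $G$, and so acts on $L_N$.  As in~\cite{BRS}, fields transforming as $\chi$, $1$ and $\chi^{-1}$ are called $X$, $Y$ and $A$, and the remaining ``matter'' fields form a representation $B$.

A \emph{coupling} is a multilinear form $c$ on $\rho_1\times\dots\times\rho_p$, with $1\le p\le D$, such that $c(gv_1,\dots,gv_p)=\chi(g)c(v_1,\dots,v_p)$.  By polarization, $L_N$ is spanned by couplings evaluated on multiplets, with repetitions allowed.

\subsection{Genericity}

By Chevalley's theorem, the set of $W\in L_N$ that have a SUSY vacuum is constructible.  It therefore either contains a dense Zariski-open set or lies in a proper subvariety.  In the first case we say that the generic model has a SUSY vacuum.  It is equivalent to ask for a vacuum throughout some open region of parameters, as in~\cite{BSY}.  The same remarks apply to vacua with a prescribed unbroken subgroup of $G$.

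\section{Previous results}\label{prev}

An R-symmetric SUSY vacuum generically exists when $N_Y\ge N_X$~\cite{Ray, Sun}.  For $U(1)_R$, Ray~\cite{Ray} also described a class of R-breaking SUSY vacua by comparing each subset of the F-term equations with the number of variables it involves.  Our inequalities are a non-Abelian version of this idea, with subspaces in place of subsets.  Other sufficient conditions count pairs of oppositely charged fields~\cite{AS, STY}, and these are known not to be necessary~\cite{BS, NY}.

For non-Abelian groups and $D=3$, it was shown in~\cite{BRS} that $N_Y\ge N_X$ remains sufficient, and that if $N_A=0$ then
\begin{equation}\label{old}
N_X\le N_Y+N_Q
\end{equation}
is necessary.  Here $N_Q$ is the number of algebraically independent quadratic invariants of $B$.  The necessary condition of~\cite{BRS} gives no restriction when $N_A>0$.  Equation \ref{old} was shown to be sufficient for a family of $\mathbb{Z}_3\rtimes\mathbb{Z}_8$ models whose matter fields have neither masses nor cubic self-couplings.  The case in which the same fields enter both invariant products and mass terms was identified there as the main difficulty.

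We shall use one theorem from invariant theory.  Let $\mathcal{B}$ be a linear space of complex $e\times t$ matrices, and write $\mathcal{B}^T\mathcal{Z}$ for the span of all $b^Tz$ with $b\in\mathcal{B}$ and $z\in\mathcal{Z}$.
\begin{quote}
$(\ast)$ If $\dim\mathcal{B}^T\mathcal{Z}\ge\dim\mathcal{Z}$ for every subspace $\mathcal{Z}\subset\mathbb{C}^e$, then $\mathcal{B}\otimes\mathrm{Mat}_{k\times k}$ contains a surjective matrix for every $k\ge t$.
\end{quote}
For $e=t$, the hypothesis says that a basis of $\mathcal{B}$ lies outside the null cone of $SL_t\times SL_t$~\cite{BD}, and the conclusion is then Theorem 1.8 of Derksen and Makam~\cite{DM}.  In general the hypothesis forces $e\le t$, and we reduce to the square case by appending $t-e$ unconstrained rows.  This preserves the hypothesis, since a subspace involving the new rows is mapped onto all of $\mathbb{C}^t$.

\section{Results on SUSY vacua}\label{vacua}

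\subsection{Alignments and counting forms}

At a point of field space, let $U_\rho\subset\rho$ be the span of the expectation values of all multiplets of type $\rho$.  We call $U=(U_\rho)$ the \emph{alignment}.  Letting $c$ run over couplings and the $u_i$ over vectors in the spaces of $U$, define
\begin{align}
E_\rho&=\mathrm{span}\{c(u_1,\dots,u_{p-1},\,\cdot\,)\}\subset\rho^*~,\\
\mathcal{H}_{\rho\sigma}&=\mathrm{span}\{c(u_1,\dots,u_{p-2},\,\cdot\,,\,\cdot\,)\}\subset\rho^*\otimes\sigma^*~.
\end{align}
These are the possible F-terms and fermion mass terms for this alignment.  We have $\mathcal{H}_{\rho\sigma}^T=\mathcal{H}_{\sigma\rho}$, and each $h\in\mathcal{H}_{\rho\sigma}$ gives a map $U_\sigma\to E_\rho$, $u\mapsto h(\cdot,u)$.

For a content $n$, write $U(n)=\bigoplus_\rho U_\rho^{n_\rho}$ and $E(n)=\bigoplus_\rho E_\rho^{n_\rho}$.  A bilinear form on $V_n$ is \emph{allowed} if its block between any two multiplets lies in the corresponding $\mathcal{H}_{\rho\sigma}$.  It then defines a map $U(n)\to E(n)$.

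A choice of subspaces $Z=(Z_\rho)$, with $Z_\rho\subset E_\rho^*$, selects $\dim Z_\rho$ equations from each multiplet of type $\rho$.  Let $\nu_\sigma(Z)$ be the dimension of the space of linear forms on $U_\sigma$ spanned by
\begin{equation}
u\mapsto z\big(h(\cdot,u)\big)~,\qquad z\in Z_\rho~,\quad h\in\mathcal{H}_{\rho\sigma}~,\quad \rho\text{ arbitrary}~.
\end{equation}
This is the number of variables in a multiplet of type $\sigma$ that enter the selected equations.  The excess of variables over equations is the \emph{counting form}
\begin{equation}
\ell_Z(n)=\sum_\rho\big(\nu_\rho(Z)-\dim Z_\rho\big)\,n_\rho~.
\end{equation}
The coefficient of $n_\rho$ is an integer between $-d_\rho$ and $d_\rho$.  Thus only finitely many counting forms occur, although $U$ and $Z$ vary continuously.  For example, if only $Y$ fields have expectation values and $D\ge2$, the only non-zero counting form is $n_Y-n_X$.

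\subsection{Reduction to the fermion mass matrix}\label{mass}

A flavor transformation brings any point of $V_N$ to the form $(x,0)\in V_r\oplus V_n$, where $N=r+n$, $r_\rho=\dim U_\rho$, and the multiplets of $x$ form bases of the $U_\rho$.  We call such an $x$ a \emph{core}, and the multiplets $y_{\rho,i}$ of $V_n$ \emph{spectators}.  The size of a core is bounded independently of $N$, as $|r|\le\sum_\rho d_\rho^2=|G|$.

Expand in the spectators:
\begin{equation}
W=W_0(x)+\sum_{\rho,i}F_{\rho,i}(x)\cdot y_{\rho,i}+\tfrac12 H(x)(y,y)+O(y^3)~.
\end{equation}
The polynomials $W_0$, $F_{\rho,i}$ and $H$ can be chosen independently.  At a given core, each $F_{\rho,i}(x)$ ranges over $E_\rho$, and $H(x)$ ranges over all allowed symmetric forms.  If $E_0\subset V_r^*$ is the space of all possible $dW_0(x)$, then $dW(x,0)$ ranges over $E_0\oplus E(n)$.

For each $r$, divide the cores once and for all into finitely many smooth, irreducible, locally closed sets $S$, on each of which $\dim E_0$, all $\dim E_\rho$, and the stabilizer in $G$ are constant.  For $x\in S$ put $T_0=T_xS+U(r)\subset V_r$.  None of this depends on $n$.

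The pairs $(W,x)$ with $x\in S$ and $dW(x,0)=0$ form a vector bundle $I$ over $S$.  The superpotentials having a vacuum with core in $S$ are the image of
\begin{equation}\label{dom}
\Gamma_N\times I\to L_N~,\qquad(\gamma,W,x)\mapsto W\circ\gamma~.
\end{equation}
By Sard's theorem and the implicit function theorem, the image contains an open set exactly when the differential is onto at some point.  By equivariance we may take $\gamma=1$ there.

The image of the differential contains every $\delta W$ with $d\,\delta W(x,0)=0$.  The quotient of $L_N$ by these is $E_0\oplus E(n)$.  In this quotient, moving $x$ along $v\in T_xS$ contributes $-W''v$, where $W''$ is the Hessian at $(x,0)$.  A flavor generator $\xi$ contributes $W''\xi(x,0)$, and the vectors $\xi(x,0)$ fill out $U(r)\oplus U(n)$.  So the Hessian restricts to a map
\begin{equation}\label{M}
M:\;T_0\oplus U(n)\to E_0\oplus E(n)~,
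\end{equation}
and the differential is onto exactly when $M$ is.

Call $n$ \emph{good} for the core $x$ if $M$ is onto for some $W\in L_{r+n}$ with $dW(x,0)=0$.  Since there are finitely many sets $S$, the generic model has a SUSY vacuum if and only if $N=r+n$ with $n$ good for some core $x\in V_r$.  To prescribe the unbroken subgroup, we restrict to cores with that stabilizer.

\subsection{Necessary conditions for SUSY vacua}

If $M$ is onto, its transpose is injective on $\bigoplus_\rho Z_\rho^{n_\rho}\subset E(n)^*$.  The image of this space has dimension at most $\dim T_0+\sum_\sigma n_\sigma\nu_\sigma(Z)$, and $\dim T_0\le|r|$.  This gives the following.

\begin{result}\label{nec}
If $n$ is good for $x\in V_r$, then $\ell_Z(n)\ge-|r|\ge-|G|$ for every counting form of $x$.  In particular, a generic model can have a SUSY vacuum only if some alignment with $r\le N$ satisfies $\ell_Z(N-r)\ge-|r|$ for all $Z$.
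\end{result}

\subsection{Adding fields to a model}\label{adding}

Having enough variables does not by itself make $M$ onto.  Its entries are correlated by Clebsch-Gordan coefficients and by the symmetry of the Hessian.  We now show that both obstacles disappear for large even multiples of a content.

Fix an alignment, and let $a'\le a$ be contents with
\begin{equation}\label{hall}
\sum_\rho a_\rho\dim Z_\rho\le\sum_\rho a'_\rho\,\nu_\rho(Z)\qquad\text{for all }Z~.
\end{equation}
Regard $V_{a'}$ as a subset of the multiplets of $V_a$.  Let $\mathcal{B}$ be the space of maps $U(a')\to E(a)$ given by allowed forms, not necessarily symmetric.  Given $\mathcal{Z}\subset E(a)^*$, let $Z_\rho$ be the span of all components of type $\rho$ of its elements.  The blocks of an allowed form are independent, so
\begin{equation}
\dim\mathcal{B}^T\mathcal{Z}=\sum_\rho a'_\rho\nu_\rho(Z)\ge\sum_\rho a_\rho\dim Z_\rho\ge\dim\mathcal{Z}~.
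\end{equation}
By $(\ast)$, for every $k\ge|a'|$ some allowed form $h$ on $V_{ka}$ maps $U(ka')$ onto $E(ka)$.  This is a Zariski-open condition, and transposition preserves the space of allowed forms.  We may therefore assume that $h^T$ has the same property.  Then the allowed symmetric form
\begin{equation}\label{double}
\begin{pmatrix}0&h\\h^T&0\end{pmatrix}\quad\text{on }V_{2ka}\quad\text{maps }U(2ka')\text{ onto }E(2ka)~.
\end{equation}

Now take $a'=a$, and add these fields to a model as spectators, with $F=0$ and no mass terms mixing them with the old spectators.  The matrix $M$ gains a surjective diagonal block, and so we have the following.

\begin{result}\label{add}
Let $n$ be good for $x$, and let $a$ be a content with $\ell_Z(a)\ge0$ for every counting form of $x$.  Then $n+2ka$ is good for $x$ for every $k\ge|a|$.
\end{result}

\subsection{Sufficient conditions for SUSY vacua}

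When the inequalities are strict, we do not need a good content to start from.  Suppose that $U_\rho=0$ whenever $N_\rho=0$, and that
\begin{equation}\label{strict}
\ell_Z(N)>0\qquad\text{whenever}\qquad\sum_\rho N_\rho\dim Z_\rho>0~.
\end{equation}
Let $x$ be a core with alignment $U$.  A spectator of type $\sigma$, coupled through a polynomial $F$ with $F(x)=0$, contributes to $M$ the map that sends $u\in U_\sigma$ to $dF_x(\cdot)\cdot u\in E_0$.  We first show that these covectors span $E_0$.

Let $z\in V_r$ be annihilated by all of them.  Let $\hat z:U_\sigma\to\sigma$ be the linear maps sending each multiplet of $x$ to the corresponding multiplet of $z$.  The functional $F\mapsto dF_x(z)\cdot u$ vanishes when $F(x)=0$, so it equals $F(x)\cdot z'u$ for some linear maps $z':U_\sigma\to\sigma$.  Apply this to the $F$ obtained by inserting core multiplets into the first $p-1$ slots of a coupling $c$.  With $\eta=\hat z+z'$, multilinearity gives
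\begin{equation}\label{eta}
\sum_{i=1}^p c(u_1,\dots,\hat zu_i,\dots,u_p)=c(u_1,\dots,u_{p-1},\eta u_p)
\end{equation}
for all $u_i$ in the spaces of $U$.  The left side does not single out a slot, so $h(\eta u,u')=h(u,\eta u')$ for all $h\in\mathcal{H}_{\rho\sigma}$, $u\in U_\rho$ and $u'\in U_\sigma$.

Let $Z_\rho$ be the image of $\eta U_\rho$ in $E_\rho^*$.  If $\eta u'$ vanishes in $E_\sigma^*$, then $h(\eta u,u')=h(u,\eta u')=0$, because $h(u,\cdot)\in E_\sigma$.  Hence $\nu_\sigma(Z)\le\dim Z_\sigma$ for all $\sigma$, and $\ell_Z(N)\le0$.  Equation \ref{strict} forces $Z=0$, so the right side of equation \ref{eta} vanishes.  The left side is the derivative along $z$ of a term of $W_0$.  Thus $z$ is annihilated by all of $E_0$, which proves the claim.

Next, equation \ref{strict} implies equation \ref{hall} for $a=(j+1)N$ and $a'=jN$, where $j=|N|$.  For a large integer $s$, put $k=\lfloor s/(2j+1)\rfloor$ and write
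\begin{equation}
sN=r+2kjN+n''~.
\end{equation}
Since $k\le s-2kj\le k+2j$, we have $|G|\le n''_\rho\le2kN_\rho$ whenever $N_\rho>0$.  Take for $H(x)$ the form in equation \ref{double}, restricted to $2kjN+n''$ spectators, and set $F=0$ for the first $2kjN$ of them.  Their columns of $M$ span $E(n)$.  As $\dim E_0\le|G|$, we can choose the $F$ of the other $n''$ spectators so that their columns project onto $E_0$.  So $M$ is onto.

\begin{result}\label{suff}
Suppose that some alignment, supported on the representations present in $N$, satisfies equation \ref{strict}.  Then the generic model with content $sN$ has a SUSY vacuum for all sufficiently large $s$.
\end{result}

\subsection{Necessary and sufficient conditions}\label{exact}

Fix $r$, a subgroup of $G$, and a finite set $\mathcal{F}$ of linear forms.  Consider the cores in $V_r$ that have this subgroup as stabilizer, and whose counting forms, together with the coordinates $n_\rho$, make up exactly $\mathcal{F}$.  Let $\mathcal{G}$ be the set of contents that are good for at least one such core.  The cores fall into finitely many such classes, so by section \ref{mass} it is enough to describe each $\mathcal{G}$.

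A \emph{cell} is a set of contents defined by fixing the parity of every $n_\rho$ and imposing, for each $\ell\in\mathcal{F}$, either $\ell(n)\ge b_\ell$ or $\ell(n)=b_\ell$.  The $b_\ell$ are integers, non-negative when $\ell$ is a coordinate.  By Result \ref{nec}, $\mathcal{G}$ is contained in finitely many cells.  We show that $\mathcal{G}\cap P$ is a finite union of cells for every cell $P$, by induction on the number of inequalities defining $P$.

Set every $b_\ell$ to zero and drop the parity conditions.  By Gordan's lemma, the integer solutions of the resulting system are generated under addition by finitely many contents $a_i$.  Result \ref{add} applies to each $a_i$ and to every core in our class.  Put
\begin{equation}\label{a}
k_0=\max_i|a_i|~,\qquad a=2k_0\sum_i a_i~,
\end{equation}
with $a=0$ if there are no generators.

If $\mathcal{G}\cap P$ is empty there is nothing to prove.  Otherwise pick $n_0$ in it, and let $P'\subset P$ be the cell obtained by replacing each $b_\ell$ by $\ell(n_0+a)$.  For $n\in P'$, the vector $(n-n_0-a)/2$ is an integer solution of the homogeneous system.  So
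\begin{equation}
n=n_0+\sum_i2(k_0+k_i)a_i~,\qquad k_i\ge0~,
\end{equation}
and Result \ref{add} shows that $P'\subset\mathcal{G}$.

Any other point of $P$ has $b_\ell\le\ell(n)<\ell(n_0+a)$ for one of the inequalities defining $P$.  These points are covered by finitely many cells inside $P$, in each of which one inequality has become an equation.  The induction hypothesis applies to these cells.  If $P$ has no inequalities there are no such points, which starts the induction.

Substituting $n=N-r$, and writing each equation as two inequalities, we obtain our main result.

\begin{result}\label{main}
For every finite group $G$, representation $\chi$ and order $D$, there is a finite list of rules such that the generic model with content $N$ has a SUSY vacuum if and only if $N$ obeys at least one of them.  Each rule fixes the parities of the $N_\rho$ and imposes finitely many inequalities
\begin{equation}\label{rule}
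\sum_\rho c_\rho N_\rho\ge b~,\qquad b,c_\rho\in\mathbb{Z}~,\quad|c_\rho|\le d_\rho~.
\end{equation}
The same holds for the existence of a SUSY vacuum whose unbroken symmetry is any prescribed subgroup of $G$.
\end{result}

\subsection{Computing the rules}

The representations and a basis of the couplings can be defined over a cyclotomic field, and the sets $S$ can be found by elimination.  For a given $n$, the statement $n\in\mathcal{G}$ is a first-order statement about polynomial equations over $\mathbb{C}$, and so is decidable~\cite{Tarski}.  The only step of section \ref{exact} that is not yet finite is to find a point of $\mathcal{G}\cap P$, or to show that there is none.

The cell $P$ is the union of the sets $f+2\sum_i\mathbb{N}a_i$, where $f$ runs over a finite computable set~\cite{Schrijver}.  If a point of such a set is good for $x$, then by Result \ref{add} so is $f+ka$ for large $k$, with $a$ as in equation \ref{a}.  We show that $f+k_*a$ is then also good for $x$, where
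\begin{equation}\label{kstar}
k_*=2(2|a|^2+1)\,s(s+1)~,\qquad s=|G|+|f|~.
\end{equation}
This leaves finitely many points to test.

Call each copy of $V_a$ a \emph{layer}.  By equation \ref{double}, applied to each $a_i$, there is an allowed symmetric form $H_1$ on a layer that maps $U(a)$ onto $E(a)$.  Let $R$ be a right inverse of this map, and let $\ker H_1\subset U(a)$ be its kernel.  Choose a basis $h_\alpha$ of the allowed forms on a layer with $h_\alpha^T=\epsilon_\alpha h_\alpha$ and $\epsilon_\alpha=\pm1$, and put $q_\alpha=Rh_\alpha\in\mathrm{End}\,U(a)$.

The part of $M$ not involving the layers is a map $M_0:\hat T\to\hat E$, where $\hat T=T_0\oplus U(f)$ and $\hat E=E_0\oplus E(f)$ have dimension at most $s$.  The ways of coupling one layer to the core and to $V_f$, subject to $F(x)=0$, form a vector space.  A basis element $\beta$ of this space contributes blocks $J_\beta:\hat T\to E(a)$ and $J'_\beta:U(a)\to\hat E$ to $M$.

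Suppose that $M$ is onto with $k$ layers.  We may assume that the block $H'$ among the layers is also onto, as both are non-empty Zariski-open conditions on $W$.  Add $k$ further layers $y'$, coupled only among themselves by $-H'$.  Then $M$ is still onto.  In the variables $(y\pm y')/\sqrt2$ we have $k$ left and $k$ right layers, and the only blocks among them join left to right.  We can write these as
\begin{equation}
H_1\otimes1-\sum_\alpha h_\alpha\otimes\Theta_\alpha=(H_1\otimes1)\Big(1-\sum_\alpha q_\alpha\otimes\Theta_\alpha\Big)
\end{equation}
for some $k\times k$ matrices $\Theta_\alpha$.  The opposite block has $\epsilon_\alpha\Theta_\alpha^T$ in place of $\Theta_\alpha$.  Let $v_\beta,v'_\beta\in\mathbb{C}^k$ be the coefficients of $\beta$ for the left and right layers.  As surjectivity is Zariski-open, we may take the $\Theta_\alpha$ to be small.

The rows belonging to the layers are then independent.  So $M$ is onto exactly when the vectors killed by these rows are mapped onto $\hat E$.  For a word $w$ in the labels $\alpha$, write $q_w$, $\Theta_w$ and $\epsilon_w$ for the ordered products, and $\bar w$ for the reversed word.  A vector with component $t\in\hat T$ is killed by the left rows exactly when its right component is
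\begin{equation}\label{series}
\sum_w(q_w\otimes\Theta_w)\Big(\kappa-\sum_\beta RJ_\beta t\otimes v_\beta\Big)~,\qquad\kappa\in\ker H_1\otimes\mathbb{C}^k~.
\end{equation}
Its left component is found in the same way from the right rows.  The image of the vector in $\hat E$ is then
\begin{equation}
\Big(M_0-\sum_{\beta,\gamma,w}({v'_\gamma}^{T}\Theta_wv_\beta)\,\Sigma_{\beta\gamma w}\Big)t~,\qquad
\Sigma_{\beta\gamma w}=J'_\gamma q_wRJ_\beta+\epsilon_wJ'_\beta q_{\bar w}RJ_\gamma~,
\end{equation}
plus terms in the span $\mathcal{I}$ of the spaces $J'_\gamma q_w\ker H_1$.  Therefore
\begin{equation}\label{schur}
\mathrm{im}(M_0-\Sigma)+\mathcal{I}=\hat E
\end{equation}
for some linear combination $\Sigma$ of the $\Sigma_{\beta\gamma w}$.

Long words are redundant, by an argument familiar from weighted automata~\cite{Sch}.  Both $\Sigma_{\beta\gamma w}$ and $q_w$ depend linearly on the word $w$ in the matrices $q_\alpha\oplus\epsilon_\alpha q_\alpha^T$.  These generate an algebra of dimension at most $2|a|^2$, which is therefore spanned by words of at most that length.  So $\Sigma$ is a combination of at most $s^2$ terms with such short words, and $\mathcal{I}$ is spanned by at most $s$ of the spaces $J'_\gamma q_w\ker H_1$ with short words.

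Each of these can be produced by a short chain of layers.  For $w=\alpha_1\dots\alpha_j$, take $j+1$ left and $j+1$ right layers, and set
\begin{equation}
\Theta_\alpha=\sum_{i:\,\alpha_i=\alpha}e_ie_{i+1}^T~,\qquad v'_\gamma=e_1~,\qquad v_\beta=\zeta e_{j+1}~,
\end{equation}
with all other $v$ and $v'$ zero.  The series in equation \ref{series} terminates, and $e_1^T\Theta_{w'}e_{j+1}=\delta_{ww'}$.  This chain contributes exactly $\zeta\Sigma_{\beta\gamma w}$ to $\Sigma$.  For any $\zeta$, including zero, it also adds $J'_\gamma q_w\ker H_1$ to the image.

Contributions of separate chains add.  By equation \ref{schur}, at most $s^2+s$ chains make $M$ onto, and they use at most $k_*$ layers.  Any remaining layers are added uncoupled, with the form $H_1$.  Thus $f+k_*a$ is good for $x$.

\begin{result}\label{effective}
The lists of Result \ref{main} can be computed from $G$, $\chi$ and $D$ by a terminating algorithm.
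\end{result}

\section{Model building and groups of low order}\label{groups}

We now set $D=3$ and find some of the rules by hand.  Let $m$ be the order of $\chi$, and let $K=\ker\chi$.

\subsection{Counting quadratic invariants}

By Schur's lemma, the quadratic invariants of $B$ are the entries of matrices of pairings between multiplets in $\rho$ and $\rho^*$.  These matrices are general, symmetric or antisymmetric as $\rho$ is complex, real or pseudoreal, and are constrained only to have rank at most $d_\rho$~\cite{Weyl}.  With $s_\rho=\min(d_\rho,N_\rho,N_{\rho^*})$, the classical dimension formulas give
\begin{equation}\label{NQ}
N_Q=\sum_{\substack{\{\rho,\rho^*\}\\\text{complex}}}s_\rho(N_\rho+N_{\rho^*}-s_\rho)
+\sum_{\text{real}}\left[s_\rho N_\rho-\binom{s_\rho}{2}\right]
+\sum_{\text{pseudoreal}}\left[s_\rho N_\rho-\binom{s_\rho+1}{2}\right],
\end{equation}
where the sums run over the representations in $B$.  This includes the counts made in~\cite{STY, BRS}.

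\subsection{Models with massive matter}\label{induced}

Let $m\ge3$ and $N_A=0$, and make two assumptions:
\begin{enumerate}
\item $B$ is induced from a real representation $B_1$ of $K$ with no invariant vector.
\item Either no term cubic in $B$ is allowed, or $g^2$ acts trivially on $B$ for all $g\in K$.
\end{enumerate}
We show that equation \ref{old} is then sufficient.

We have $B=\bigoplus_{t^m=1}B_t$, where $B_t=gB_1$ for $\chi(g)=t$.  This sum is orthogonal for an invariant real inner product $\langle\,,\rangle$, which we extend bilinearly.  If $\Delta$ acts as $t$ on $B_t$, then $\langle\Delta b,b\rangle$ transforms like $W$.  So every matter field appears both in invariants and in mass terms, which is the situation left open in~\cite{BRS}.

Let $\Lambda$ be the space of symmetric $G$-equivariant maps $B\to B$.  Take a real vector $u\in B_1$, and let $P\subset B_1$ be the $K$-representation that it generates.  Write $P'$ for the orthogonal complement of $P$ in $B_1$, and $P_t,P'_t$ for their translates in $B_t$.  Let $\pi\in\Lambda$ be the projector onto $\hat P=\bigoplus_tP_t$.

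We have $\Lambda=\Lambda_P\oplus\Lambda'$, where $\Lambda_P$ is induced from the symmetric $K$-equivariant maps of $P$, and $\Lambda'$ consists of those $\lambda$ with $\langle\lambda P,P\rangle=0$.  Put
\begin{equation}
c(P)=\dim\Lambda_P=\dim\Lambda_Pu~,\qquad\delta(P)=\dim\Lambda u=c(P)+\dim\Lambda'u~.
\end{equation}

\subsubsection{Vacua for $c(P)\le N_X-N_Y\le\delta(P)$}

Assume $u\ne0$.  The operator $\mu=\Delta-\pi$ has kernel $P$.  We first check that the form $\langle\mu^{-1}v,v\rangle$ is non-degenerate on $\Lambda'u\subset P^\perp$.

Any $K$-equivariant map $P\to P'_t$ extends to a $G$-equivariant map $\varphi:\hat P\to\hat P^\perp$, and $\varphi+\varphi^T\in\Lambda'$.  So $\Lambda'u$ is the sum of its intersections with $\hat P$ and with the $P'_t$.  These intersections have real bases and are mutually orthogonal for the form.  On $P'_t$ the form is $t^{-1}\langle v,v\rangle$.  On $\Lambda'u\cap\hat P$ its matrix in a real basis has negative definite real part, since $\mathrm{Re}\,(t-1)^{-1}=-\frac12$ for $t\ne1$.  So it is non-degenerate on each piece.

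A term $\sum_jX'_jY_j$ makes the $Y$ fields and $N_Y$ of the $X$ fields massive, so we may construct a vacuum as if $N_Y=0$.  Write $c=c(P)$.  Let $\lambda_1=\pi,\dots,\lambda_c$ be a basis of $\Lambda_P$.  Choose $\lambda_{c+1},\dots,\lambda_{N_X}\in\Lambda'$ so that the vectors $\lambda_iu$ are orthonormal for the form above.  Then
\begin{equation}
W_*=\tfrac12\langle\Delta b,b\rangle+\tfrac12\sum_iX_i\big(\langle\lambda_ib,b\rangle-\langle\lambda_iu,u\rangle\big)
\end{equation}
has a SUSY vacuum at $b=u$, $X=(-1,0,\dots,0)$.  A zero mode $(\dot X,\dot b)$ of the Hessian obeys
\begin{equation}
\mu\dot b+\sum_i\dot X_i\lambda_iu=0~,\qquad\langle\lambda_iu,\dot b\rangle=0~.
\end{equation}
The component of the first equation along $P$ gives $\dot X_i=0$ for $i\le c$.  Solving it for $\dot b$ modulo $P$ and substituting in the second gives $\dot X_i=0$ for $i>c$.  So the zero modes are the vectors of $P$ orthogonal to $\Lambda_Pu$.

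These modes lie in $\mathfrak{k}u$, where $\mathfrak{k}$ is spanned by the operators $g-g^{-1}$ with $g\in K$.  To see this, let $v\in P$ be orthogonal to $\mathfrak{k}u$.  Then $\langle gv,g'u\rangle=\langle gu,g'v\rangle$ for all $g,g'\in K$.  Since the vectors $g'u$ span $P$, the assignment $gu\mapsto gv$ defines a symmetric equivariant map of $P$.  So $v\in\Lambda_Pu$, and taking orthogonal complements in $P$ proves the assertion.

The vector fields $b\mapsto(g-g^{-1})b$ annihilate every $K$-invariant quadratic form.  By our assumptions, they therefore annihilate every allowed superpotential.  Take a slice through the vacuum complementary to the zero modes.  On it $W_*$ has a non-degenerate critical point, which persists for every nearby $W$.  The slice and the directions $\mathfrak{k}b$ still span the field space there, so this point is a SUSY vacuum of $W$.

Thus the generic model has a SUSY vacuum whenever $c(P)\le N_X-N_Y\le\delta(P)$.  These ranges are analogous to Pataki's inequalities in semidefinite programming; see~\cite{NRS}.

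\subsubsection{The ranges leave no gaps}

We have $N_Q=\dim\Lambda b$ for generic $b$, as this is the rank of the Jacobian of the quadratic invariants.  The number $\dim\Lambda b$ depends only on the $G$-representation generated by $b$, and by flavor covariance only on its multiplicities.  For generic $b$ these are $\min(N_\rho,d_\rho)$.

We can arrange for $\hat P$ to have these multiplicities.  Group the real irreducible representations of $K$ into classes under conjugation by $G$.  Members of one class induce isomorphic representations, while different classes induce representations with no common constituent.  By replacing constituents of $B_1$ with conjugates, we may assume that, within each class, $B_1$ either contains or is contained in the regular representation $\mathbb{R}[K]$.  Let $P_{\max}$ be the sum over classes of the smaller of the two.  It is a summand of $\mathbb{R}[K]$, and so is generated by one real vector.  As $\mathbb{R}[K]$ induces $\mathbb{R}[G]$, the representation $\hat P_{\max}$ has the required multiplicities, and $\delta(P_{\max})=N_Q$.

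Now build up $P_{\max}$ from zero, adding one real irreducible summand $\tau$ at a time.  Each stage is generated by one real vector.  Since $\Lambda'u\cap P'\cong\mathrm{Hom}_K(P,P')$ and $\tau\subset P'$,
\begin{equation}
c(P\oplus\tau)=c(P)+\dim\mathrm{Hom}_K(P,\tau)+1\le\delta(P)+1~.
\end{equation}
So the ranges cover every integer from $1$ to $N_Q$.  The remaining cases, $N_X\le N_Y$ and $N_X>N_Y+N_Q$, were recalled in section \ref{prev}.

\begin{result}\label{massive}
Under the assumptions of section \ref{induced}, the generic renormalizable model has a SUSY vacuum if and only if $N_X\le N_Y+N_Q$, with $N_Q$ given by equation \ref{NQ}.
\end{result}

\subsection{The groups of order 12}

Since $W$ is invariant under $K$, a critical point of its restriction to the $K$-invariant fields is a SUSY vacuum of the whole model.  These fields are $X$ and $Y$ when $m=2$, and $X$, $Y$ and $A$ when $m=3$.

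We may assume $N_X>N_Y$, and pair off the $Y$ fields as before.  For the remaining fields take
\begin{align}
W&=\sum_i\big(\tfrac13X_i^3-X_i\big)&&(m=2)~,\\
W&=-X_1+\tfrac12A_1\sum_iX_i^2-\tfrac14\sum_jA_j^2&&(m=3,\ N_A>0)~.
\end{align}
The first has a non-degenerate critical point at $X_i=1$.  The second has a critical point at $X_1=A_1=1$, with all other fields zero.  Its Hessian consists of a $2\times2$ block of determinant $-\frac32$ and non-zero diagonal entries, so it too is non-degenerate.  Both vacua therefore persist under all small changes of the couplings, for any group with these values of $m$ and any matter fields.

The smallest non-Abelian R-symmetries are $Q_6$ and $A_4$~\cite{BRS}.  For $Q_6$ we have $m=2$.  For $A_4$ we have $m=3$ and $K=\mathbb{Z}_2\times\mathbb{Z}_2$.  The matter then consists of $N_3$ triplets, each induced from a non-trivial real character of $K$, so Result \ref{massive} applies when $N_A=0$.  This settles every field content for both groups, with all cubic couplings included.

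\begin{result}\label{twelve}
A generic renormalizable model with R-symmetry $Q_6$ always has a SUSY vacuum.  One with R-symmetry $A_4$ breaks SUSY if and only if
\begin{equation}
N_A=0\qquad\text{and}\qquad N_X-N_Y>
\begin{cases}N_3&N_3\le1~,\\3N_3-3&N_3\ge2~.\end{cases}
\end{equation}
\end{result}

The coefficient of $N_3$ shows that the bound $|c_\rho|\le d_\rho$ in equation \ref{rule} is attained.

\subsection{Why simpler rules do not suffice}

Take the binary tetrahedral group, called $G_2$ in~\cite{BRS}.  The antisymmetric product $[\,\cdot\,\cdot\,]$ of doublets $2_a$ and $2_b$ transforms as $1_{a+b\bmod3}$, and the center forbids terms odd in the doublets.  With one field $X$, $N\ge1$ doublets $B_i$ in $2_1$, and one doublet $C$ in $2_2$, the generic superpotential is
\begin{equation}
W=X\big(\alpha+\lambda_i[B_iC]\big)+\tfrac12\mu_{ij}[B_iB_j]~,\qquad\mu^T=-\mu~.
\end{equation}
The $X$ equation requires $\lambda_iB_i\ne0$.  The $C$ equation then gives $X=0$, and the $B$ equations become $\mu_{ij}B_j=0$.  A generic antisymmetric matrix has a kernel exactly when $N$ is odd, and a generic $\lambda$ does not annihilate that kernel.  So there is a SUSY vacuum if and only if $N$ is odd, although equation \ref{old} holds for every $N$.  No finite list of linear inequalities describes this set, so the parity conditions in Result \ref{main} are needed.

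Next take $A_4\times\mathbb{Z}_4$, where the second factor is a non-R symmetry.  Besides $N_X$ fields $X$, include $N$ triplets of $\mathbb{Z}_4$ charge $1$ and one triplet of charge $-1$.  Write their components as $B_k\in\mathbb{C}^N$ and $C_k\in\mathbb{C}$, for $k=0,1,2$, in a basis where $\mathbb{Z}_2\times\mathbb{Z}_2$ is diagonal.  The generic superpotential is
\begin{equation}
W=\alpha\cdot X+\sum_kC_k\,B_k\cdot(\lambda X+\omega^k\mu)~,
\end{equation}
where $\lambda$ is an $N\times N_X$ matrix, $\mu\in\mathbb{C}^N$, and $\omega$ is a primitive cube root of unity.

If $N_X>0$, the equations $\alpha+\lambda^T\sum_kC_kB_k=0$ require $N_X\le N$ and some $C_k\ne0$.  The $B_k$ equations then give $\lambda X=-\omega^k\mu$, which requires $N_X\ge N$.  For $N_X=N$ there is a solution with $X=-\lambda^{-1}\mu$, $C_0=1$, $B_0=-(\lambda^T)^{-1}\alpha$ and all other fields zero.  Thus SUSY is unbroken exactly when $N_X=0$ or $N_X=N$.  Adding $X$ fields can restore SUSY, and so no redefinition of $N_Q$ in terms of the matter content can make equation \ref{old} exact in general.

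\section{Conclusions}

We have shown that field counting gives a necessary and sufficient condition for SUSY vacua in generic Wess-Zumino models with any finite R-symmetry, and that it also determines the possible unbroken subgroups.  The rules are linear, with coefficients bounded by the dimensions of the representations.  Unlike the conditions of~\cite{BRS}, they must allow several alternatives and depend on the parities of the multiplicities.  Our algorithm for finding them terminates, but we make no claim that it is efficient.  The only non-Abelian groups whose rules we have written out for all field contents are $A_4$ and those with $m=2$.  It would be useful to do the same for the other groups used in flavor model building.

\end{document}
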